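\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=27mm]{geometry}
\def\IZ{\mathbb Z} \def\IR{\mathbb R} \def\IP{\mathbb P}
\def\G{\Gamma} \def\D{\Delta} \def\ip{\mathbf 1} \def\eps{\varepsilon}
\def\head#1{\medskip\noindent{\bf #1:}}
\def\pf{\noindent{\it Proof:} }
\def\eop{\hspace*{\fill}$\Box$}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE Weight systems in arbitrary dimension\\[3mm]
and facet distances of Newton polyhedra}\\[12mm]
{\bf ABSTRACT}
\end{center}

By a theorem of Skarke, all facets of a maximal Newton polyhedron of dimension
$n\le4$ have integer distance 1 to its interior point. We determine, up to
factors of lower order, the bound that replaces 1 in higher dimensions.
The largest distance occurring for single or combined weight systems is
$t_n^{1+o(1)}$, where $t_n=1,2,6,42,1806,\dots$ is Sylvester's sequence
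diminished by one. This is the square root of the bound that follows from the
sharp volume estimate. For $n=5$ we describe the lattice at any facet of
distance greater than 30 and show that the largest distance lies between 85
and 7224. No computer is used.

\section{Introduction}

Batyrev's construction of mirror pairs of Calabi--Yau hypersurfaces \cite{ba94}
starts from a reflexive polyhedron, that is, from a lattice polytope whose
facets all have integer distance 1 to an interior lattice point.
Every such polytope lies in the maximal Newton polyhedron of a weight system or
of a combination of weight systems \cite{crp}. Skarke proved that in dimension
$n\le4$ these maximal Newton polyhedra are themselves reflexive as soon as they
have an interior lattice point \cite{sk}.

This is false for $n\ge5$. The resulting polytopes belong to the class of
pseudoreflexive polytopes studied by Mavlyutov \cite{ma} and Batyrev
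\cite{ba17}. For instance, the spaces $\IP(a,1,\dots,1)$ considered in
\cite{ba17} lead to facets at distance $\lfloor n/a\rfloor$. Nor is the failure
rare. Of the 322\,383\,760\,930 weight systems for $n=5$, no fewer than
137\,114\,261\,915 give polytopes that are not reflexive \cite{ss}; these
polytopes were recently sorted into isomorphism classes \cite{hsa}.
Let $H(n)$ be the largest distance between the interior point and a facet of an
$n$ dimensional maximal Newton polyhedron, so that Skarke's theorem reads
$H(n)=1$ for $n\le4$. Two questions arise:\\
(i) How large is $H(n)$ in general?\\
(ii) What do distant facets look like in the first dimension where they exist?

The best general bound known to us comes from volumes. The distance of a facet
is at most the normalized volume of the polytope. Hence the sharp volume
estimate of Balletti, Kasprzyk and Nill \cite{bkn}, proved earlier for simplices
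by Averkov, Kr\"umpelmann and Nill \cite{akn}, gives $H(n)\le2t_n^2$ for
$n\ge4$, where
\[ t_1=1,\qquad t_{j+1}=t_j(t_j+1). \]
In the present work we show that
\[ 8^{-2^{n/2}}\,t_n\le H(n)\le(8n^6)^n\,t_n\qquad\hbox{for all }n\ge5. \]
As $\log t_n$ grows like $2^n$, this answers (i) with the optimal exponent:
$H(n)=t_n^{1+o(1)}$. The upper bound holds for single and combined weight
systems and for every choice of lattice. The lower bound is reached by single
weight systems on their natural lattices. As for (ii), we show that all facets
at distance greater than 30 come from one family of lattices, and we reduce the
bound on $H(5)$ from $6\,523\,272$ to 7224.

Section 2 contains the definitions and the construction of weight systems with
distant facets. In section 3 we prove the upper bound. Section 4 deals with
five dimensions.

\section{The construction of weight systems}

Let $\G\simeq\IZ^n$ and $\G^*$ be dual lattices. For a polytope $P$ with the
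origin in its interior we write
$P^*=\{x:\langle y,x\rangle\ge-1\ \forall y\in P\}$.
As in \cite{crp,sk} we start from points $V_1,\dots,V_{n+k}\in\G^*$ whose convex
hull $\nabla$ has the origin in its interior, and which are {\it minimal}: no
proper subset has this property. With the coordinates
$x_a=\langle V_a,x\rangle$ we put
\[ Q=\nabla^*=\{x\in\G_\IR:x_a\ge-1\ \forall a\},\qquad
   \D=\mathop{\rm conv}(Q\cap\G). \]
We call $\D$ a {\it maximal Newton polyhedron}, and it is always understood that
the origin is an interior point of $\D$. For a facet $F$ of $\D$ let $\phi$ be
the linear function equal to 1 on $F$. Then $\phi\le1$ on $\D$ and
$\phi(\G)=\frac1h\IZ$, where $h$ is the {\it distance} of $F$.

A {\it weight system} of $\nabla$ is a relation $\sum q_aV_a=0$ with $q_a\ge0$
and $\sum q_a=1$ whose support $\{a:q_a>0\}$ is minimal under inclusion. The
vertices in the support form a simplex around the origin, and any proper subset
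of them is linearly independent. The weight systems span the extreme rays of the
cone of nonnegative relations, so every vertex occurs in at least one of them.
The same terminology applies to any polytope with the origin in its interior.

For $k=1$ there is a single weight system. In the coordinates $X_a=x_a+1$ the
origin becomes $\ip=(1,\dots,1)$ and $Q$ becomes the simplex
$\{X_a\ge0,\ \sum q_aX_a=1\}$. When we speak of the Newton polyhedron of given
weights $q_1,\dots,q_{n+1}$, we mean the convex hull of all integer points of
this simplex.

The following lemma uses a congruence to empty a large part of $Q$ of lattice
points.

\head{Lemma 1} Let $c_1,\dots,c_m$ and $e$ be positive integers. Put
$\Pi=c_1\cdots c_m$ and $\sigma=\sum1/c_i$, and assume that
\begin{equation}
 \sigma+\frac1{6e}+\frac1{6e\Pi}=\frac16,\qquad \Pi\ge3e. \label{egypt}
\end{equation}
Let $h=\Pi(1-\sigma)$ and $w=3\Pi/(6h-2)+2\Pi/(6h-3)$. Then
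\begin{equation}
 \mathbf q=\Bigl(\frac12,\ \frac1{6h-2},\ \frac13,\ \frac1{6h-3},\ 1-w,\
 \frac w{c_1},\dots,\frac w{c_m}\Bigr) \label{weights}
\end{equation}
is a weight system whose $m+4$ dimensional Newton polyhedron has $\ip$ in its
interior and has a facet at distance $h$.

\pf The number $h$ is an integer, and (\ref{egypt}) gives
\begin{equation} (5e+1)\Pi=6eh-1,\qquad h>\tfrac56\Pi>2e. \label{rel}
\end{equation}
We have $q_1+q_2=3hq_2$ and $q_3+q_4=2hq_4$. Hence the first four weights add up
to $wh/\Pi=w(1-\sigma)$, and all weights add up to 1. Since $6h-3\ge12e$,
\[ w(1-\sigma)=\frac56+q_2+q_4\le\frac56+\frac1{6e}<1-\sigma , \]
so $w<1$ and all weights are positive.

Denote the coordinates by $(X_1,\dots,X_5,Y_1,\dots,Y_m)$ and consider the
function $f=\Pi\,(X_5-\sum Y_i/c_i)$, which has integer coefficients. The
equation of the hyperplane containing $Q$ can be written as
\begin{equation}
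 X_5+\frac{(3h-1)X_1+X_2-3f}{6h-2}+\frac{(2h-1)X_3+X_4-2f}{6h-3}=1.
 \label{plane}
\end{equation}
The two denominators are coprime, so at an integer point both fractions are
integers. If an integer point of $Q$ had $f<0$, both would be positive and the
left hand side would be at least 2. Thus $f\ge0$ on the Newton polyhedron.

Now consider the following $m+4$ integer points of $Q$, where only the nonzero
coordinates are listed:
\[ X_1=2;\quad X_2=6h-2;\quad X_3=3;\quad X_4=6h-3;\quad
   X_5=1,\ Y_i=c_i\quad(i=1,\dots,m). \]
They are independent and satisfy $f=0$. A further point is given by
\[ X_2=6e-3,\qquad X_4=6e-2,\qquad X_5=5e+1. \]
By (\ref{rel}) it has $f=6eh-1$, so the fractions in (\ref{plane}) are $-3e$ and
$-2e$ and the point does lie in $Q$. With $\lambda=h/(6eh-1)$, the barycentric
coordinates of $\ip$ with respect to these $m+5$ points are
\[ \frac12,\quad\frac{1-(6e-3)\lambda}{6h-2},\quad\frac13,\quad
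 \frac{1-(6e-2)\lambda}{6h-3},\quad\frac1{c_1},\dots,\frac1{c_m},\quad\lambda. \]
(For the coordinate $X_5$ one uses $(5e+1)\lambda=h/\Pi=1-\sigma$.) They are all
positive, so $\ip$ is an interior point, and $f=0$ defines a facet. Finally $f$
takes the values $0$, $f(\ip)=h$ and $6eh-1$ on the lattice. The last two are
coprime, so the distance of the facet is exactly $h$.\eop

We solve (\ref{egypt}) by the greedy choice of unit fractions that is familiar
from other extremal examples \cite{zpw,etw}, interrupting it halfway to insert
$1/(6e)$. Here and in section 3 we use the elementary relations
\begin{equation}
 \frac1{t_j+1}=\frac1{t_j}-\frac1{t_{j+1}},\quad
 t_a\cdots t_{b-1}\le\frac{t_b}{t_a},\quad
 t_j^2\le t_{j+1},\quad t_{j+1}+1\le(t_j+1)^2. \label{syl}
\end{equation}
Given $n\ge5$, let
\[ j=\lceil n/2\rceil,\qquad e=t_j/6+1,\qquad u_0=et_j,\qquad
   u_{i+1}=u_i(u_i+1). \]
Note that $3\le j\le n-2$ and that 6 divides $t_j$. For the $c_i$ we take the
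$n-4$ numbers
\[ t_3+1,\dots,t_{j-1}+1,\qquad u_0+1,\dots,u_{n-j-2}+1. \]
Their product and the sum of their reciprocals telescope:
\[ \Pi=\frac{u_{n-j-1}}{6e},\qquad
 \sigma=\frac16-\frac1{t_j}+\frac1{u_0}-\frac1{u_{n-j-1}}
       =\frac16-\frac1{6e}-\frac1{6e\Pi}. \]
Moreover $\Pi>u_0\ge6e$, so lemma 1 applies. From $u_0\ge(t_{j+1}+1)/6$,
$u_{i+1}\ge u_i^2$ and (\ref{syl}) we get $u_{n-j-1}\ge6^{-2^{n-j-1}}t_n$, while
$6e\le2t_j\le2\cdot2^{2^{j-1}}$. Therefore
\begin{equation}
 h>\frac56\,\Pi\ge\frac5{12}\,2^{-2^{j-1}}\,6^{-2^{n-j-1}}\,t_n
 \ge\frac5{12}\,(2\sqrt6)^{-2^{n/2}}\,t_n\ge8^{-2^{n/2}}\,t_n. \label{lower}
\end{equation}

\head{Examples} For $n=5$ we obtain $(2415,69,1610,70,319,347)/4830$, with the
facet $Y_1=13X_5$. The first three members of the series are shown in table I.

\begin{center}
\begin{tabular}{||c|c|l|r||}\hline\hline
$n$ & $e$ & $c_1,\dots,c_m$ & $h$\\ \hline
5 & 2 & 13 & 12\\
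6 & 2 & 13, 157 & 1871\\
7 & 8 & 7, 337, 113233 & 228162136\\ \hline\hline
\end{tabular}\\[3mm]
Table I: Facet distances for the weight systems (\ref{weights})
\end{center}

\section{The bound in arbitrary dimension}

The aim of this section is to show that no maximal Newton polyhedron does
essentially better than those just constructed. We need two lemmas.
The first takes the place of the pyramid lemma of \cite{sk}. It rests on the
same observation, namely that a lattice point in the interior of $2Q$ belongs to
$\D$. It is convenient to express this through
\[ \|x\|=\max_a(-x_a). \]
This function is subadditive and positively homogeneous, it takes positive
integer values on $\G\setminus\{0\}$, and a lattice point lies in $\D$ if and
only if $\|x\|\le1$.

\head{Lemma 2} Let $v,v'$ be lattice points of a facet $F$ of $\D$. If a lattice
point $g$ can be written as $g=x+\alpha v+\alpha'v'$ with real $\alpha,\alpha'$
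and with $|x_a|<1/2$ for all $a$, then $\phi(g)$ is an integer.

\pf After subtracting integer multiples of $v$ and $v'$ we may assume
$0\le\alpha,\alpha'<1$. The lattice point
$g'=v+v'-g=-x+(1-\alpha)v+(1-\alpha')v'$ satisfies
\[ \|g\|+\|g'\|\le2+\|x\|+\|{-x}\|<3. \]
If $g=0$ or $g'=0$, then $\phi(g)$ is 0 or 2. Otherwise $\|g\|=\|g'\|=1$, so both
points lie in $\D$. Then $\phi(g)\le1$, $\phi(g')\le1$ and
$\phi(g)+\phi(g')=2$, whence $\phi(g)=1$.\eop

For the second lemma we quote theorem 2.1 of \cite{akn}: if a lattice simplex
with $l$ vertices has exactly one lattice point in its relative interior, then
the $j$'th largest barycentric coordinate of this point is at least
\begin{equation} \frac1{(l+1-j)\,t_j}. \label{akn} \end{equation}

\head{Lemma 3} Let $P$ be a $d$ dimensional lattice polytope whose only interior
lattice point is the origin.\\
(a) Consider a weight system of $P$ whose support has $l$ elements, and a set $I$
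of vertices that contains at most $j-1$ of these elements and does not contain
all of them. Then some vertex outside $I$ has weight at least $1/(lt_j)$.\\
(b) If the support of every weight system of $P$ has at most $m+1$ elements, then
the determinant of any $d$ points of $P^*$, taken in a lattice basis, has modulus
at most $d!\,(m+1)^d\prod_{j=1}^dt_{\min(j,m)}$.

\pf A point in the relative interior of the simplex of a weight system lies in
$\rho P$ for some $\rho<1$, so it is interior to $P$. Hence (\ref{akn}) applies
to every weight system, and (a) follows.

For (b) we choose linearly independent vertices $W_1,\dots,W_d$ one after the
other. Given $W_1,\dots,W_{j-1}$, take a weight system that involves a vertex
outside their span. It then involves at least two such vertices. Its vertices
inside the span are linearly independent, so their number is at most
$\min(j,m)-1$. By (a) it has a vertex $W_j$ outside the span whose weight $q$
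satisfies $1/q\le(m+1)t_{\min(j,m)}$. On $P^*$ we have
$-1\le\langle W_j,x\rangle\le1/q-1$. For $d$ points of $P^*$, the determinant of
the matrix of their pairings with the $W_j$ therefore obeys the stated bound.
As $|\det(W_1,\dots,W_d)|\ge1$, so does their own determinant.\eop

Lemma 3 applies to $\nabla$. Indeed, an interior lattice point $y$ of $\nabla$
satisfies $\langle y,x\rangle>-1$ on $Q$, hence $\langle y,x\rangle\ge0$ on $\D$,
and so $y=0$.

\head{Theorem 1} For $n\ge5$, every facet of an $n$ dimensional maximal Newton
polyhedron has distance at most $(8n^6)^nt_n$, and there is a single weight
system whose Newton polyhedron has a facet at distance at least
$8^{-2^{n/2}}t_n$. In particular
\[ H(n)=t_n^{1+o(1)},\qquad
 \lim_{n\to\infty}H(n)^{1/2^n}=\lim_{n\to\infty}t_n^{1/2^n}=1.26408\dots \]

\pf The lower bound is (\ref{lower}), and the value of the last limit is
classical \cite{as}. For the upper bound let $F$ be a facet at distance $h$ and
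let $v_1,\dots,v_n$ be linearly independent lattice points of $F$.

By minimality, a weight system of $\nabla$ can have $n+1$ nonzero weights only if
$k=1$. If it has $n$ nonzero weights, its simplex spans a hyperplane. Adding one
vertex on either side of this hyperplane gives a polytope with the origin in its
interior, so $k\le2$.

{\it Step 1: The case $k\ge3$.} Here lemma 3(b) applies to $\nabla$ with
$m=n-2$. Since $\phi$ is integer on the sublattice generated by the $v_l$, the
index of this sublattice is a multiple of $h$. Using (\ref{syl}),
\[ h\le|\det(v_1,\dots,v_n)|\le n^{2n}\,t_1\cdots t_{n-3}\,t_{n-2}^3
   \le n^{2n}\,t_{n-2}^4\le n^{2n}\,t_n. \]

{\it Step 2: A packing argument for $k\le2$.} Now there are exactly $k$ weight
systems, because the cone of nonnegative relations has dimension $k$. Let
$\omega_a$ be the largest weight that $V_a$ has in any of them, so that
$|x_a|\le1/\omega_a$ on $Q$. Number the vertices so that
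$\omega_1\ge\omega_2\ge\dots$, and put $N=n+k-2$. We use the two free parameters
of lemma 2 to remove the last two coordinates $x_{N+1}$ and $x_{N+2}$, which are
those with the weakest bounds.

Among finitely many vectors in a plane there are two such that every other one
is a combination of these with coefficients of modulus at most 1. (Take a pair of
maximal area, or a pair containing a longest vector if all are collinear.)
After renumbering the $v_l$ we can therefore find vectors
\[ v_l'=v_l-\alpha_lv_1-\alpha_l'v_2,\qquad |\alpha_l|,|\alpha_l'|\le1,\qquad
   l=3,\dots,n, \]
whose last two coordinates vanish.

Choose $h$ lattice points $g=\sum\theta_lv_l$ with distinct values of $\phi$
modulo 1. We may assume $|\theta_l|\le1/2$. To each of them assign the point
$z=\sum_{l\ge3}\theta_lv_l'$. It differs from $g$ by a real combination of $v_1$
and $v_2$, and $|z_a|\le3n/(2\omega_a)$. By lemma 2, any two of these $h$ points
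differ by at least $1/2$ in one of the first $N$ coordinates. They lie in the
subspace $U\subset\IR^N$ defined by the equations $\sum_{a\le N}q_ax_a=0$, one
for each weight system. So the translates $z+C$ are disjoint subsets of $R$,
where
\[ C=\{x\in U:|x_a|<1/4\ \forall a\},\qquad
   R=\{x\in U:|x_a|\le2n/\omega_a\ \forall a\}. \]

For a subset $J\subset\{1,\dots,N\}$ with $k$ elements let $\mu_J$ be the modulus
of the corresponding $k\times k$ minor of the matrix of weights, and let $\mu$ be
the largest of the $\mu_J$. Suppose $\mu\ne0$. Then $\dim U=n-2$, and the volume
on $U$ can be normalized so that, for every $J$, the projection forgetting the
coordinates in $J$ multiplies volumes by $\mu_J$. If $\mu_J=\mu$, Cramer's rule
expresses the forgotten coordinates through the others with coefficients of
modulus at most 1. The image of $C$ then contains the cube $|x_a|<1/(4n)$, so
$\mu\mathop{\rm vol}C\ge(2n)^{2-n}$. On the other hand
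$\mu_J\mathop{\rm vol}R\le\prod_{a\notin J}(4n/\omega_a)$ for every $J$.
Comparing volumes, we find that whenever $\mu_J\ne0$,
\begin{equation}
 h\le(8n^2)^{n-2}\,\frac\mu{\mu_J}\prod_{a\le N,\ a\notin J}\frac1{\omega_a}.
 \label{pack}
\end{equation}

{\it Step 3: The case $k=1$.} With $J=\{1\}$, the relations (\ref{pack}),
(\ref{akn}) and (\ref{syl}) give
\begin{equation}
 h\le\frac{(8n^2)^{n-2}}{q_2\cdots q_{n-1}}\le(8n^3)^{n-2}\,t_2\cdots t_{n-1}
 \le(8n^3)^{n-2}\,t_n. \label{single}
\end{equation}

{\it Step 4: The case $k=2$.} Call the weight systems $\mathbf q$ and
$\mathbf q'$. Their supports have at most $n$ elements each, together they cover
all $n+2$ indices, and neither contains the other. Let $p$ be the first index
that is not in both supports. Then $p\le n-1$, and we may assume $q_p'=0$.
Choose $s$ with $q_s'\ge1/n$. If $s>n$, then $\omega_a\ge1/n$ for all $a\le n$.
In that case the points $z$ of step 2 satisfy $|z_a|<2n^2$, and their separation
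gives $h\le(8n^2)^n$ directly. So we assume $s\le n$ and take $J=\{p,s\}$. Then
$\mu_J=q_pq_s'\ge\omega_p\omega_s/n$, and (\ref{pack}) becomes
\begin{equation}
 h\le n\,(8n^2)^{n-2}\,\frac\mu{\omega_1\cdots\omega_n}. \label{two}
\end{equation}
Let $i$ be the largest index below $p$ with $\omega_i>n\omega_{i+1}$, and $i=0$
if there is none. Note that $i\le n-2$.

We first estimate the denominator of (\ref{two}). We claim that for $c\le n$
\begin{equation}
 \omega_c\ge\frac1{nt_c},\qquad\hbox{and}\qquad
 \omega_c\ge\frac1{n^2t_{c-1}}\quad\hbox{if }c\ge i+2. \label{omega}
\end{equation}
The first inequality is lemma 3(a) for $I=\{1,\dots,c-1\}$ and a weight system
involving $V_c$. For $i+2\le c\le p$ the second follows from the first, because
$\omega_c\ge\omega_{c-1}/n$ by the choice of $i$. Let $c>p$. If the support of
$\mathbf q'$ is not contained in $I$, we apply lemma 3(a) to $\mathbf q'$, whose
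support has at most $c-2$ elements in $I$. Otherwise $q_c>0$ and $I$ contains an
index at which $\mathbf q$ vanishes, so the same argument applies to $\mathbf q$.
This proves (\ref{omega}). With (\ref{syl}) we obtain
\begin{equation}
 \omega_1\cdots\omega_n\ge
 \frac{n^{4-2n}\,\omega_{i+1}\omega_{i+2}}{t_1\cdots t_i\cdot t_{i+2}\cdots t_{n-1}}
 \ge n^{4-2n}\,\omega_{i+1}\omega_{i+2}\,\frac{t_{i+1}}{t_n}. \label{den}
\end{equation}

To estimate $\mu$, put $\eps=\sum_{a>i}q_a$ and $\eps'=\sum_{a>i}q_a'$. Both are
at most $n\omega_{i+1}$, and by lemma 3(a) both are at least $1/(nt_{i+1})$.
If $p=i+1$ then $\eps'\le n\omega_{i+2}$, and if $p>i+1$ then
$\omega_{i+1}\le n\omega_{i+2}$. In either case
$\eps\eps'\le n^3\omega_{i+1}\omega_{i+2}$. Consider a minor with $a<b$.
If $b>i$, then
\[ |q_aq_b'-q_bq_a'|\le\max(\eps,\eps')\le n\,t_{i+1}\,\eps\eps'. \]
If $b\le i$, let $P\subset\IR^i$ be the image of $\D$ under
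$x\mapsto(x_1,\dots,x_i)$. The vertices $V_1,\dots,V_i$ form a proper subset of
the support of $\mathbf q$, so they are linearly independent. Hence $P$ has the
origin in its interior. Its vertices lie in $\IZ^i$, and its points satisfy
\begin{equation}
 x_c\ge-1,\qquad\sum_{c\le i}q_cx_c\le\eps,\qquad\sum_{c\le i}q_c'x_c\le\eps'.
 \label{proj}
\end{equation}
A nonzero interior lattice point of $P$ would have nonnegative coordinates, with
$x_c\ge1$ for some $c$. This would give
$\omega_i\le\omega_c\le\max(\eps,\eps')\le n\omega_{i+1}$, contrary to the choice
of $i$. Thus lemma 3(b) applies to $P$ with $d=m=i$. By (\ref{proj}), $P^*$
contains the unit vectors as well as $-(q_1,\dots,q_i)/\eps$ and
$-(q_1',\dots,q_i')/\eps'$. Taking the determinant of these two points and the
unit vectors other than the $a$'th and $b$'th, we get
\[ |q_aq_b'-q_bq_a'|\le i!\,(i+1)^i\,t_1\cdots t_i\,\eps\eps'
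   \le n^{2n-4}\,t_{i+1}\,\eps\eps'. \]
Altogether $\mu\le n^{2n-1}t_{i+1}\omega_{i+1}\omega_{i+2}$. Inserting this and
(\ref{den}) into (\ref{two}) yields $h\le n^4(8n^6)^{n-2}t_n$.\eop

\head{Remarks} The first inequality in (\ref{single}) bounds the facet distances
of an individual weight system without reference to its two smallest weights.
We have not tried to optimize the factor $(8n^6)^n$; as it stands, the theorem
improves on the volume bound for all $n\ge10$. The two bounds in theorem 1 differ
by a factor $\exp O(2^{n/2})$, and the exact value of $H(n)$ remains open.
The proof of the upper bound uses the minimality of $\nabla$, so we do not claim
it for arbitrary pseudoreflexive polytopes.

\section{Some results in five dimensions}

For $n=5$ the counting argument in the pyramid lemma of \cite{sk} fails by the
smallest possible margin, and the resulting equality is very restrictive. To
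exploit it we use the function $B$ on $\IR/\IZ$ with $B(0)=0$ and $B(x)=x-1/2$
for $0<x<1$, following the proofs of the terminal lemma and its generalizations
\cite{ms,reid,bh}. The next lemma is a variant of those results in which the
hypothesis is needed only outside a subgroup. Characters take values in
$\IR/\IZ$.

\head{Lemma 4} Let $G$ be a finite abelian group and $K$ a subgroup such that
$G/K$ is cyclic of order $h>30$. Let $\chi_0,\dots,\chi_5$ be characters of $G$
whose kernels are contained in $K$. If $\Phi=\sum B\circ\chi_i$ vanishes outside
$K$, then the $\chi_i$ form three pairs $\chi,-\chi$.

\pf We first recall the known fact (cf.\ \cite{reid,ce}) that the functions
$B\circ\chi$ are linearly independent when $\chi$ runs through representatives of
the pairs $\pm\chi$ with $2\chi\ne0$. Indeed, Davenport's identity \cite{da}
\[ \sum_{l=1}^\infty\frac{\mu(l)}l\,B(lx)=-\frac1\pi\sin2\pi x\qquad(x\in\IR), \]
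with $\mu(l)$ the M\"obius function, shows that their span contains the functions
$\sin2\pi\chi$. These are independent and equal to them in number.

Delete opposite pairs from the list of the $\chi_i$ as long as possible. This
does not change $\Phi$. Suppose that a nonempty list $S$ remains. Its members
have order at least $h$. Dividing $G$ and $K$ by the intersection of their
kernels, we may assume that this intersection is trivial. An automorphism of $G$
that fixes $K$ pointwise preserves $\Phi$, so by linear independence it permutes
the members of $S$. Only the identity fixes all of them.

Let $\kappa:G\to\IZ/h\IZ$ be a surjection with kernel $K$ and let $g_0\in G$ have
order $h$. The $h$ endomorphisms $g\mapsto g+l\kappa(g)g_0$, $l\in\IZ/h\IZ$, are
distinct, commute, are closed under composition and fix $K$ pointwise. Such a map
is invertible if $1+l\kappa(g_0)$ is a unit modulo $h$. This excludes at most one
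residue of $l$ modulo each prime divisor of $h$. We thus obtain an abelian group
of permutations of at most six objects, whose order is at least Euler's
$\varphi(h)$. The order of such a group is at most the product of its orbit
lengths, hence at most 9. But $\varphi(h)>9$ for $h>30$.\eop

\head{Theorem 2} Let $F$ be a facet at distance $h>30$ of a five dimensional
maximal Newton polyhedron, and let $v_1,\dots,v_5\in F\cap\G$ be the vertices of
a four dimensional simplex without further lattice points. Then, after
renumbering the $v_i$,
\begin{equation}
 \G=\IZ v_1+\dots+\IZ v_5+\IZ\,\frac{a(v_1-v_2)+b(v_3-v_4)+cv_5}r \label{type}
\end{equation}
with integers $a,b$ prime to $r$ and $h=r/\gcd(r,c)$. Moreover $r\le7224$.
In particular $H(5)\le7224$.

\pf We write points as $y=\sum y^iv_i=(y^1,\dots,y^5)$, so that $\phi=\sum y^i$.
The coefficients $y^i$ define characters $\chi_1,\dots,\chi_5$ of
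$G=\G/\sum\IZ v_i$. The character $\chi_0=-\chi_1-\dots-\chi_5$ has order $h$;
let $K$ be its kernel.

Let $g\notin K$, and represent $g$ and $-g$ by points $y$ and $\bar y$ with
coefficients in $[0,1)$. If $\phi(y)<2$, then $y$ or $y+v_1$ is a lattice point
$x$ with $\phi(x)>1$ and $\|x\|\le\phi(x)<2$, which is impossible. Thus
$\phi(y)>2$, and likewise $\phi(\bar y)>2$. As $\phi(y)+\phi(\bar y)$ is the
number of nonzero $y^i$, all five are nonzero and $2<\phi(y)<3$. Hence
$\ker\chi_i\subseteq K$, and
\[ \sum_{i=0}^5B(\chi_i(g))=\bigl(3-\phi(y)-\tfrac12\bigr)
   +\bigl(\phi(y)-\tfrac52\bigr)=0. \]
By lemma 4 we may assume $\chi_2=-\chi_1$, $\chi_4=-\chi_3$ and
$\chi_5=-\chi_0$. A nonzero element of $\ker\chi_1\subseteq K$ would be
represented by a lattice point strictly between $v_3$ and $v_4$. So $\chi_1$ is
injective, and so is $\chi_3$ for the same reason. This gives (\ref{type}) with
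$r=|G|$.

In particular $\G$ contains two points
\[ \Bigl(\frac1r,-\frac1r,\beta,1-\beta,\gamma\Bigr),\qquad
   \Bigl(-\frac1r,\frac1r,1-\beta,\beta,1-\gamma\Bigr), \]
where $\beta$ and $\gamma$ are multiples of $1/r$ strictly between 0 and 1.
Exchanging $v_1$ and $v_2$ if necessary, we may assume $\gamma\le1/2$. The first
point $y$ has $\phi(y)=1+\gamma>1$, so it is not in $Q$, and
$\langle V,y\rangle\le-2$ for some vertex $V$ of $\nabla$. In terms of the
nonnegative integers $e_i=\langle V,v_i\rangle+1$ this says
$\sum e_iy^i\le\gamma-1\le-1/2$, which implies
\[ e_2\ge r/2+e_3+e_4. \]
The weight of $V$ in any weight system is at most $1/e_2\le2/r$. The same
argument for the pair $v_3,v_4$ gives another vertex whose weights are at most
$2/r$. It is different from $V$, because it satisfies $e_3+e_4>e_1+e_2$ while $V$
satisfies the opposite inequality.

If $k=1$, the second smallest weight is at least $1/(2t_5)=1/3612$ by
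(\ref{akn}). If $k\ge2$, every weight system has at most five nonzero weights,
each of which is at least $1/t_5$. In both cases $h\le r\le7224$.\eop

\head{Example} Distances greater than 30 do occur. Consider the weight system
\[ (82,83,412,626,2406,3609)/7218 \]
and the function $f=6-6X_3+90X_4-2X_5-3X_6$. The Newton polyhedron contains the
columns of
\[ \begin{pmatrix} 83&0&0&0&0&0\\ 0&82&0&0&0&4\\ 1&1&16&0&0&0\\
   0&0&1&0&0&11\\ 0&0&0&3&0&0\\ 0&0&0&0&2&0 \end{pmatrix}, \]
with respect to which $\ip$ has the barycentric coordinates
$(12,8,61,332,498,85)/996$. So $\ip$ is an interior point. The function $f$
vanishes on the first five columns, and it takes the coprime values 996 on the
last column and 85 at $\ip$.

It remains to check that $f\ge0$ on all integer points of $Q$. If $X_4\ge1$, then
$X_3+X_5+X_6\le(7218-626)/412=16$ and therefore $f\ge0$. If $X_4=0$, put
$j=6-2X_5-3X_6\in\{0,1,2,3,4,6\}$. Then $82X_1+83X_2+412X_3=1203j$ and
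$f=j-6X_3$. A negative value requires $X_3\ge1$ and $1\le j\le4$, or $X_3\ge2$
and $j=6$. As $412=3\cdot82+2\cdot83$, one of the numbers
\begin{gather*}
 791=9\cdot82+53,\qquad1994=24\cdot82+26,\qquad3197=38\cdot82+81,\\
 4400=53\cdot82+54,\qquad6394=77\cdot82+80
\end{gather*}
would then be a nonnegative integer combination of 82 and 83. This is impossible,
since in each case the remainder modulo 82 exceeds the quotient. Thus $f=0$ is a
facet at distance 85, and
\[ 85\le H(5)\le7224. \]

\end{document}
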